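# Dark Cooling at Cosmic Dawn without a Model of the First Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark matter that cools the intergalactic gas deepens the global 21-cm absorption signal. Existing attempts to separate this effect from astrophysics scan a parametrized model of star formation. We instead treat the astrophysical fluxes as free functions. First, we characterize the absorption spectra that can arise without dark cooling. This lowers the astrophysics-independent ceiling on the band-averaged absorption from 312 to 157 mK at 75–150 MHz, and from 369 to 114 mK at 100–200 MHz. Second, for a given cooling law, we show that one differential equation decides whether any allowed star formation history can hide the trough. Third, for millicharged dark matter coupled to a cold dark bath, we give explicit conditions that guarantee a trough deeper than 100 mK. These include streaming and the heating of the bath, and assume no functional form for the star formation rate.

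## I. INTRODUCTION

Before reionization the intergalactic gas was only a few kelvin above absolute zero, so its 21-cm line responds to very small exchanges of energy with dark matter (DM). Interest in such *dark cooling* grew with the EDGES measurement [1], which SARAS3 has contested [2]. A concrete realization is the two-component (2cDM) model of Liu et al. [3], where a small millicharged fraction (mDM) conducts heat from the gas to the remaining cold DM (CDM).

The signal also depends on the unknown radiation of the first sources. Katz, Outmezguine, Redigolo and Volansky [4] described this dependence by three functions: the Ly-α flux, the X-ray flux and the neutral fraction. They scanned a power-law model of star formation, found the deepest trough it allows in standard cosmology, and identified 2cDM parameters for which every viable model reaches −100 mK. Later work added Pop-III stars [5] and fitted dark cooling to SARAS3 data [6,7]. All these analyses use a finite-dimensional family of histories.

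The same holds for the best ceilings on the standard signal. Villanueva-Domingo, Mena and Miralda-Escudé [8] found a reduction of about 20% below the adiabatic limit at $z\simeq17$, and Reis, Fialkov and Barkana [9] found a floor near −165 mK. Both assume a source model. Without one, the only ceiling we know of is the adiabatic limit.

We therefore ask: *which conclusions about dark cooling survive when the three functions are left free?* We give three answers.

- **Discovery.** An absorption trough records the heat it has deposited in the gas. This yields an optimal inequality on the spectrum, and a band-averaged ceiling up to three times below the adiabatic one.
- **Exclusion.** Among all histories with bounded heating per Ly-α photon, one is the least favorable, and we construct it.
- **Millicharged DM.** In an explicit region of the 2cDM model, a 100 mK trough follows from three astrophysical inequalities.

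Heating of the gas by absorbed CMB photons was identified in Ref. [10], and the importance of the ratio of X-ray heating to Ly-α flux in Ref. [11]. The mathematical tools are standard comparison arguments. Our contribution is the bounds themselves. All numbers are evaluations of the displayed formulas.

Section II sets up the thermal evolution, Sec. III states the astrophysical assumptions, and Sec. IV derives the results and gives their limits.

## II. THE 21-CM SIGNAL AND DARK COOLING

### A. The brightness temperature

We write $a=1/(1+z)=\nu/(1420\ {\rm MHz})$ and $N=\ln a$, and a prime denotes $d/dN$. Temperatures are in kelvin. The radio background is the CMB, $T_\gamma=2.725/a$. We take $H=1.226\times10^{-18}a^{-3/2}\,{\rm s^{-1}}$ and $n_H=1.90\times10^{-7}a^{-3}\,{\rm cm^{-3}}$. The gas has particle density $n=1.082\,n_H$ and mean particle mass $\bar\mu m_p$, with $\bar\mu=1.225$. It consists of hot ionized regions and an almost neutral phase of temperature $T$.

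For an optically thin line,

$$T_{21}=-8.5\ {\rm mK}\;x_{\rm HI}\,a^{-1/2}\,\delta,\qquad 
\delta\equiv\frac{T_\gamma}{T_s}-1=\frac{X}{1+X}\left(\frac{T_\gamma}{T}-1\right).\tag{1}$$

We measure the Ly-α intensity by $j=4\pi\bar J_\alpha/(\lambda_\alpha n_H)$, the number of photons entering the line per hydrogen atom per e-fold. Neglecting collisions, Hirata's fit [12] gives

$$X=0.033\,a^{-2}\eta\,j,\qquad 
\eta=\frac{0.96\,(1-0.41/T)}{1+2.984\xi+1.536\xi^2+3.853\xi^3},\tag{2}$$

with $\xi=0.128\,a^{-1/2}T^{-2/3}$. The constant 0.96 conservatively replaces a factor within 4% of unity in the range where we use it.

For $T\ge2$ and $z\le29$ we have $\xi\le0.442$, so $\partial\ln\eta/\partial\ln T\le0.26+0.66<1$. Hence, at fixed $j$, colder gas absorbs more strongly. The fit is not validated below 2 K. In Results 2 and 3 we **assume** that $\eta$ continues smoothly there with the same monotonicity of $\delta$. Result 1 does not depend on the form of $\eta$.

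### B. The heat budget of the gas

The temperature obeys

$$T'=-2T+h_C+h_\star+\kappa\,\delta-\mathcal C,\qquad 
\kappa=\frac{A_{10}T_*\,n_H}{2Hn}=73.8\,a^{3/2},\tag{3}$$

where $A_{10}=2.87\times10^{-15}\,{\rm s^{-1}}$ and $T_*=0.0682$. Here $\mathcal C$ is the dark cooling. The term $h_C$ is Compton heating through the primordial electrons. It has the sign of $T_\gamma-T$. For $z\le99$ we take their abundance to be at most $3\times10^{-4}$, so that $h_C\le1.68\times10^{-5}a^{-7/2}$. The term $h_\star$ collects the heating due to sources, including X-rays and the net energy lost by the Ly-α field.

The term $\kappa\delta$ is the power absorbed from the CMB, $\frac34A_{10}T_*\delta$ per atom. Its attribution to "CMB heating" has been debated [10,13], but the total in Eq. (3) follows from energy conservation. The steady-state transfer equation of Ref. [12] is

$$H\nu_\alpha(J_0-J)=D_k\left(\partial_\nu J+\frac{h_PJ}{T}\right)+D_s\left(\partial_\nu J+\frac{h_PJ}{T_s}\right),$$

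where $J_0$ is the unscattered spectrum, $h_P$ is Planck's constant, and $D_k,D_s$ are the kinetic and spin diffusivities. Integrated over frequency, it equates the energy lost by the photons to that given to atomic motion plus that given to the spins. The spins are in a steady state, so their gain from Ly-α is minus their gain from the CMB. Atomic motion therefore receives the Ly-α loss plus the absorbed CMB power.

### C. Millicharged dark matter

We model the 2cDM system as three drifting Maxwellian fluids: gas, mDM of mass $m$ and charge $Q$, and CDM of mass $m_C$. We keep mDM–proton and mDM–CDM scattering, with transfer cross sections $\sigma/g^4$ at relative speed $g$. Coulomb logarithms are held fixed in velocity averages. The benchmark of Refs. [3,4] has an mDM fraction of 0.004, $m_C=10$ MeV, and

$$\sigma_{pm}=\frac{2\pi Q^2\alpha_{\rm em}^2L}{\mu_{pm}^2},\qquad 
\sigma_{mC}=7.8\times10^{-40}\,{\rm cm^2}\;\frac{m+m_C}{m_p}.$$

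Here $\mu_{pm}$ is the reduced mass and $L\sim40$ is the logarithm of Ref. [3].

We work in the CDM rest frame and multiply velocities by $a\sqrt{m_p}$, so their squares are comoving temperatures. Hats denote masses in units of $m_p$. The bulk velocities are collinear and start with $0\le V_m\le V_b$. Drag preserves this ordering and cannot increase $V_b$. Streaming of at most 29 km/s at $z=1010$, the rms value, gives $V_b^2\le0.100$. Define

$$e=a^2T+\frac{\bar\mu V_b^2}{3},\quad w=a^2T+\frac{V_b^2}{3},\quad 
s=\frac{a^2T_m}{\hat m}+\frac{V_m^2}{3},\quad \theta=\frac{a^2T_C}{\hat m_C}.$$

In an elastic collision, the energy transfer is the momentum transfer dotted into the center-of-mass velocity. Fluid 1 therefore gives fluid 2 a power per volume proportional to $\rho_1\rho_2\sigma I_{12}/(m_1+m_2)$, where $I_{12}=\langle\mathbf v_{\rm cm}\cdot\mathbf g/g^3\rangle$. With dots denoting derivatives with respect to $t=a^{3/2}$,

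$$\begin{aligned}
\dot e&\le\tfrac23a^{1/2}(h_C+h_\star+\kappa\delta)-K_QI_{pm},\\
\lambda\dot s&\le K_QI_{pm}-K_CI_{mC},\\
\dot\theta&=b\,K_CI_{mC}.
\end{aligned}\tag{4}$$

The first two are inequalities because we dropped the acceleration of the CDM frame, which only reduces $V_b$ and $V_m$.

For $\rho_{\rm DM}=1.265\times10^{-6}a^{-3}\,{\rm GeV\,cm^{-3}}$, the constants are $\lambda=\rho_m/(nm_p)=0.0263$ and $b=nm_p/\rho_C=0.153$. Each $K$ equals $\frac49\rho_1\rho_2\sigma\sqrt{m_p}/[(m_1+m_2)nH]$ with the scalings above evaluated at $a=1$:

$$K_C=10.74,\qquad K_Q=2.53\times10^8\,(1+\hat m)\,x_eL\left(\frac{Q}{m/{\rm GeV}}\right)^2.\tag{5}$$

The following inequality controls the effect of streaming.

**Lemma.** *For two Maxwellians with collinear drifts $V_1\ge V_2\ge0$ and $\langle\mathbf v_{\rm cm}\cdot\mathbf g\rangle\ge0$,*

$$I_{12}\ge\frac{\langle\mathbf v_{\rm cm}\cdot\mathbf g\rangle}{\langle g^2\rangle^{3/2}}.\tag{6}$$

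*Proof.* Let $M=m_1+m_2$, $V=V_1-V_2$, $u^2=T_1/m_1+T_2/m_2$ and $r=V/u$. Gauss's law gives $|\langle\mathbf g/g^3\rangle|=F(r)/V^2$, with $F(r)=\sqrt{2/\pi}\int_0^rx^2e^{-x^2/2}dx$. The covariance of $\mathbf v_{\rm cm}$ with $\mathbf g$ is $(T_1-T_2)/M$ per component. Gaussian integration by parts, with $\nabla\cdot(\mathbf g/g^3)=4\pi\delta^3(\mathbf g)$, gives the known rate [14] in the form

$$MI_{12}=\alpha A_1+\beta A_2,\qquad 
\alpha=\sqrt{\frac2\pi}\,\frac{e^{-r^2/2}}{u^3},\qquad\beta=\frac{3F(r)}{V^3},\tag{7}$$

where $A_1=T_1-T_2$ and $A_2=(m_1V_1+m_2V_2)V/3\ge m_1V^2/3$. Put $\gamma=3/(3u^2+V^2)^{3/2}$. We must show that $\alpha A_1+\beta A_2\ge\gamma(A_1+A_2)$ when $A_1+A_2\ge0$. We use three facts.

(i) Bounding the exponential in $F$ gives $\alpha\le\beta\le\alpha e^{r^2/2}$.

(ii) $\beta\ge\gamma$. The function $F-r^3/(3+r^2)^{3/2}$ vanishes at zero and infinity. Its derivative has the sign of $\sqrt{2/\pi}\,(3+r^2)^{5/2}e^{-r^2/2}-9$, which starts positive, has one maximum, and changes sign once. The function is therefore nonnegative.

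(iii) The same integration by parts gives $\langle1/g\rangle=\alpha u^2+\beta V^2/3$. By Jensen's inequality this is at least $\gamma(u^2+V^2/3)$.

If $A_1\le0$, then $\alpha A_1+\beta A_2\ge\beta(A_1+A_2)\ge\gamma(A_1+A_2)$. If $A_1>0$, write

$$\alpha A_1+\beta A_2=\frac{A_1}{u^2}\left(\alpha u^2+\frac{\beta V^2}{3}\right)+\beta\left(A_2-\frac{A_1V^2}{3u^2}\right).$$

The last bracket is nonnegative because $A_1\le m_1u^2$. Facts (ii) and (iii) finish the proof. ∎

We also need to bound the early heating of the CDM. Since $\mathbf v_{\rm cm}\cdot\mathbf g\le\mathbf v_m\cdot\mathbf g$, averaging over CDM velocities first gives

$$I_{mC}\le\left\langle\frac{F(v_m/\sqrt\theta)}{v_m}\right\rangle\le\frac{0.372}{\sqrt\theta},$$

as $F(r)/r$ peaks just below 0.372, near $r=2.15$. For initially cold CDM, Eq. (4) gives $\theta^{3/2}\le0.917\,t$. Including radiation in $H$ only lowers this. Hence

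$$\theta\le0.0095\quad\text{at }z=99.\tag{8}$$

## III. ASTROPHYSICAL ASSUMPTIONS

We replace the source model by inequalities. The estimates in this section motivate them and are not used in the proofs.

### A. The Ly-α flux

Photons emitted between Ly-α and Ly-β reach the line within $\ln(32/27)=0.17$ e-folds. For a spectrum flat in $L_\nu$, they contribute $\int dN\,\rho_{\rm UV}/(h_Pa^3n_HH)$ to $j$. Thus $j\ge0.3$ at $z=11$ if the mean comoving UV luminosity density over $11<z<13.2$ exceeds $4.3\times10^{24}\,{\rm erg\,s^{-1}Hz^{-1}Mpc^{-3}}$. JWST finds roughly $10^{25}$ at $z=11$ and $4\times10^{24}$ at $z=12.5$ [15], which meets this requirement with a modest margin. Our benchmark assumption is

> **(A1)** $j$ is continuous, and first reaches $3.6/(1+z)$ at some $z_*$ between 11 and 19.

The lower limit follows from $j\ge0.3$ at $z=11$. The upper limit is a prior. It still permits a steady star formation rate density of several times $10^{-4}\,M_\odot\,{\rm yr^{-1}Mpc^{-3}}$ at $z=19$.

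### B. Heating by the sources

> **(A2)** $0\le h_\star\le Rj$.

The lower bound holds for ordinary stellar spectra, where heating by continuum Ly-α photons exceeds cooling by injected ones [16]. It can fail for spectra dominated by Ly-α line emission [17].

The constant $R$ bounds the heating per Ly-α photon and does not limit how many sources there are. To calibrate it, the fiducial X-ray efficiency $F_X=1$ of Ref. [5] is 520 eV per stellar baryon. With 6520 Ly-α-band photons per baryon [18] and a heating fraction of 0.14, steady sources give $R\simeq80$ K. Rapid growth of the sources raises this value, and incomplete X-ray absorption lowers it.

### C. The neutral fraction

Motivated by the Planck optical depth [19], we assume

> **(A3)** $x_{\rm HI}\ge0.9$ for $z\ge11$.

## IV. RESULTS

### A. The spectra allowed in standard cosmology

Consider a band $a_1\le a\le a_2$ at $z\le29$, and write $\Delta a^p=a_2^p-a_1^p$. Without dark cooling, gas at mean density enters the band with $a^2T\ge y_0=0.020$. This is a conservative value for the standard adiabat, which has $T=6.8$ K at $z=17$ [3].

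**Result 1.** *Let $\mathcal C=0$, and assume only $h_\star\ge0$.*

*(a) In a uniform medium, a spectrum that is in absorption across the band satisfies*

$$\frac{|T_{21}(a)|}{\rm mK}\le\frac{8.5}{\sqrt a}\left[\frac{2.725\,a}{y_0+8.68\int_{a_1}^a\tilde a^3\,\frac{|T_{21}(\tilde a)|}{\rm mK}\,d\tilde a}-1\right].\tag{9}$$

*Conversely, if $h_C$ is neglected, every continuous absorption spectrum that satisfies Eq. (9) strictly solves Eqs. (1)–(3) for some history.*

*(b) If the fluxes vary arbitrarily from place to place in gas of mean density, the global signal averaged with weight $\nu^3d\nu$ satisfies*

$$\frac{\langle-T_{21}\rangle}{\rm mK}\le\frac{\sqrt{y_0^2+89.4\,\Delta a^{9/2}-42.2\,y_0\,\Delta a^{7/2}}-y_0}{2.17\,\Delta a^4}.\tag{10}$$

*Proof.* Follow one parcel whose adiabatic cooling is at most $kT$ per e-fold, with $k=2$ at mean density. Define

$$y=a^k\min(T,T_\gamma),\qquad Y=y_0+\int_{N_1}^Na^k\kappa\,\delta_+\,dN,$$

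where $N_1=\ln a_1$ and $\delta_+=\max(\delta,0)$. When $T<T_\gamma$, Eq. (3) gives $y'\ge Y'$. When $T\ge T_\gamma$, which includes ionized gas, $Y'=0$ and $y$ increases. Since $y\ge Y$ initially, $y\ge Y$ throughout. Equation (1) then gives

$$\delta_+\le a^kT_\gamma/Y-1.\tag{11}$$

Set $k=2$. Inserting $\delta\ge\sqrt a\,|T_{21}|/(8.5\ {\rm mK})$ on both sides gives Eq. (9).

For the converse, take $x_{\rm HI}=1$, $h_\star=0$ and $T=Y/a^2$, which solves Eq. (3). Strict inequality means $0\le\delta<T_\gamma/T-1$. Equations (1) and (2) can then be solved for a finite $j\ge0$.

For (b), Eq. (11) and $Y\ge y_0$ imply

$$(Y^2)'\le2a^k\kappa\,(a^kT_\gamma-y_0).\tag{12}$$

Integrating with $k=2$ bounds $Y(a_2)-y_0$ by the numerator of Eq. (10). By definition, $Y(a_2)-y_0$ is at least $2.17\,\Delta a^4$ times the parcel's weighted mean of $-T_{21}$ in mK. The bound is linear in the signal and identical for all parcels, so it survives averaging over them. ∎

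The table compares Eq. (10) with the adiabatic limit $T_s=y_0/a^2$, averaged with the same weight.

| Band | Adiabatic limit | Eq. (10) |
|---|---|---|
| 50–100 MHz | 243 mK | 196 mK |
| 75–150 MHz | 312 mK | 157 mK |
| 100–200 MHz | 369 mK | 114 mK |

Equation (9) can reveal new physics in spectra that pass the tests based on depth. Consider a flat 150 mK trough from $z=20$ to $z=10$. It is shallower than both the adiabatic limit and the floor of Ref. [9]. Yet at $z=10$ the denominator in Eq. (9) is 0.0406, which allows only 144 mK. No uniform history with $h_\star\ge0$ produces it.

Density fluctuations do not remove the ceiling. Allow any density field in which no parcel expands faster than 1.5 times the Hubble rate, the limit for an empty void. Take $k=3$ and $y_0=0$, so that nothing is assumed about the initial temperature. The optically thin global signal is a mass average over parcels. Equation (12) then bounds its $\nu^4$-weighted mean absorption by $(61.9\,\Delta a^{13/2})^{1/2}/(1.736\,\Delta a^5)$ mK, which is **144 mK** at 100–200 MHz.

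### B. The least favorable history

We now ask when a trough is unavoidable. Consider a uniform medium with a given initial temperature and prescribed rates $\mathcal C(T,N)$ and $h_C(T,N)$, locally Lipschitz in $T$. Call a history *allowed* if it satisfies (A2), $x_{\rm HI}\ge x_1$, a finite envelope $j\le j_{\max}(N)$, and $j\ge j_f$ at a final time $N_f$ with $z\le29$.

For a sensitivity $D$, put $\delta_D=D\sqrt a/(8.5\ {\rm mK}\;x_1)$. Let $j_+(T,N)$ be the largest $j\le j_{\max}$ for which $\delta(T,j)\le\delta_D$. Let $T_+$ start from the given initial temperature and solve

$$T_+'=-2T_++h_C-\mathcal C+\max_{0\le j\le j_+(T_+,N)}\big[Rj+\kappa\,\delta(T_+,j)\big].\tag{13}$$

**Result 2.** *Every allowed history reaches $T_{21}<-D$ by the time $N_f$ if and only if*

$$j_+\big(T_+(N_f),N_f\big)<j_f.\tag{14}$$

*Proof.* A history that never falls below $-D$ has $j\le j_+(T,N)$ at all times. Its temperature therefore satisfies Eq. (13) with "$\le$". The right side is locally Lipschitz in temperature, so the scalar comparison theorem gives $T\le T_+$. At $N_f$ colder gas absorbs more, so $j_+$ is nondecreasing in $T$. Thus $j(N_f)\le j_+(T_+(N_f),N_f)$, and Eq. (14) shows that the history is not allowed.

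Conversely, suppose Eq. (14) fails. Choose the maximizing $j$ in Eq. (13), with $h_\star=Rj$ and $x_{\rm HI}=x_1$, and take $j=j_+$ at $N_f$. This history is allowed and never falls below $-D$. ∎

For $T_+\le T_\gamma$ the maximum lies at $j_+$. The best way to hide dark cooling is thus to form stars as early as possible while keeping the signal at the detection threshold. One integration of Eq. (13) replaces the scan over histories, and the boundary it gives cannot be improved without further astrophysical information.

### C. A guaranteed trough for millicharged dark matter

In the 2cDM model the cooling depends on the past, through the dark temperatures and the streaming. We replace the comparison solution by a region that the system cannot leave.

**Result 3.** *Take the uniform model of Sec. II C, with $T\le T_\gamma$ and $T_m\le4T_\gamma$ at $z=99$. Suppose that*

$$0.4\le\frac{m}{\rm GeV}\le1,\qquad 
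Q\ge2.3\times10^{-3}\,\frac{m}{\rm GeV}\left[\frac{8\times10^{-3}}{\min(x_eL)}\right]^{1/2},\tag{15}$$

*where the minimum is over $z_*\le z\le99$. Then every history satisfying (A1)–(A3) with $R\le80$ K has $T_{21}<-100$ mK at some $z\ge z_*$.*

The reference value in Eq. (15) corresponds to $x_e=2\times10^{-4}$ and $L=40$.

*Proof.* Suppose instead that $T_{21}\ge-100$ mK for all $z\ge z_*$.

**1. The heat budget.** Until $z_*$ we have $\delta\le13.1\sqrt a$ and $j\le3.6a$. Hence $h_\star+\kappa\delta\le288a+967a^2$. These terms contribute to $\dot e$ at most

$$\mathcal H=\tfrac23\left(288a^{3/2}+967a^{5/2}\right),\qquad W=\int_0^t\mathcal H\,dt\le96a^3+242a^4.$$

The Compton contribution is at most $-\dot c$, where $c=1.12\times10^{-5}/t$.

**2. The region.** Put $s_1=0.009$, $s_2=0.3$ and

$$\Lambda=e+\lambda\max(s-s_1,0)+c.$$

Let $B(t)$ fall linearly in $t$ from 0.087 at $z=99$ to 0.020 at $z=19$, with slope $-6.58$, and stay constant afterwards. We claim that $\Lambda\le B$ and $s\le s_2$ until $z_*$.

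Initially $s<0.29$ and $\Lambda<0.0681+0.0077+0.0112=0.087$. It remains to show that the flow points strictly inward on each part of the boundary. Where $\Lambda=B$, it suffices that the cooling exceed

$$\mathcal H-\dot B\le\begin{cases}9.10,&z\ge19,\\5.92,&11\le z<19.\end{cases}\tag{16}$$

At the corner $s=s_1$, Steps 3 and 4 both apply.

**3. Cold mDM: $\Lambda=B$ and $s\le s_1$.** Here $\dot e+\dot c\le\mathcal H-K_QI_{pm}$. The function $B-c$ is concave during the descent and increasing afterwards, so $e=B-c\ge0.0189$. Since $e/\bar\mu\le w\le e$, we have $0.0154\le w\le0.087$. In particular $w$ exceeds both $s$ and $\hat ms$, because $\hat m\le1.066$.

With $p=V_bV_m/3\in[0,w]$, the right side of Eq. (6) is

$$\frac{1}{\sqrt3\,(1+\hat m)}\,\frac{w-\hat ms+(\hat m-1)p}{(w+s-2p)^{3/2}}.$$

Its derivative in $p$ has the sign of $(\hat m+2)w-(2\hat m+1)s+(\hat m-1)p$. This is at least $3(w-\hat ms)$ for $\hat m\ge1$, and at least $(2\hat m+1)(w-s)$ for $\hat m<1$. The expression is therefore smallest at $p=0$, where it is positive, and the Lemma applies. Using Eqs. (5) and (15),

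$$K_QI_{pm}\ge6.1\,\frac{w-1.066\,s_1}{(w+s_1)^{3/2}}.$$

This function has a single maximum in $w$, so its minimum is at an endpoint. The endpoint values are 9.29 and 15.9, both above Eq. (16).

**4. Warm mDM: $\Lambda=B$ and $s_1\le s\le s_2$.** The exchange between gas and mDM cancels in the sum, leaving $\dot e+\lambda\dot s+\dot c\le\mathcal H-K_CI_{mC}$.

By Eq. (4), the total $e+\lambda s+c+\theta/b$ has grown by at most $W$ since $z=99$. The part $e+\lambda s+c$ started below $0.087+\lambda s_1$ and is now at least $0.020+\lambda s_1$. With Eq. (8),

$$\theta\le0.0095+0.153\,(0.067+W).$$

For $\epsilon=m_C/m\le0.025$, the Lemma gives

$$K_CI_{mC}\ge6.20\,\frac{s-\epsilon\theta}{(1+\epsilon)(s+\theta)^{3/2}}.$$

This decreases with $\theta$ and $\epsilon$ and has a single maximum in $s$. Its endpoint values all exceed Eq. (16):

| Epoch | Bound on $\theta$ | At $s_1$ | At $s_2$ | Required |
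|---|---|---|---|---|
| $z\ge19$ | 0.022 | 9.36 | 9.91 | 9.10 |
| $11\le z<19$ | 0.031 | 6.21 | 9.50 | 5.92 |

**5. The edge $s=s_2$.** Here $a^2T_m/\hat m\ge0.266$. For the proton–mDM pair this gives $r^2\le0.376$, so $\beta/\alpha\le e^{r^2/2}<\bar\mu$. Also $A_2\le\max(1,\hat m)V_b^2/3$. Equation (7) yields

$$(1+\hat m)\,I_{pm}/\alpha\le\max(1,\hat m)\,e-0.266\,\hat m<0,$$

since $e\le0.087$ and $\hat m\ge0.426$. The energy balance of Step 4 gives $\theta<0.04$ anywhere in the region, so $I_{mC}>0$ by the Lemma. Hence $\dot s<0$, which proves the claim.

**6. The signal at $z_*$.** Put $Z=1+z_*\in[12,20]$. We now know that $T\le0.020Z^2$ and $j=3.6/Z$. Colder gas absorbs more, so it suffices to evaluate $\delta$ at $T=0.020Z^2$.

Along this curve $T$ increases and $\xi$ decreases with $Z$. Thus $\eta$ is at least its value at $Z=12$, which exceeds 0.465, and $X\ge0.055Z$. Then

$$\sqrt Z\,\delta\ge\frac{0.055\sqrt Z\,(136-Z)}{1+0.055Z}.$$

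The logarithm of the right side is concave in $\ln Z$, so its minimum is at an endpoint. The endpoint values are 14.2 and 13.58. Therefore $-T_{21}\ge0.9\times8.5\times13.58\ {\rm mK}>103$ mK, a contradiction. ∎

### D. Scope

Result 1 needs no luminosity function, X-ray limit or reionization constraint. A violation would point to dark cooling, an excess radio background, or net cooling by Ly-α photons. Applying it to data requires a treatment of foregrounds, which we have not attempted.

Results 2 and 3 concern uniform media and use the monotonicity assumed below 2 K. Result 3 removes the star formation model from the 100 mK prediction of Ref. [4], but it is a sufficient condition and we do not claim that it covers their region. It has four further limitations.

- It is conditional on $x_e$. Cold gas recombines faster, so $\min(x_eL)$ can fall well below the reference value, and we have not bounded it.
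- It treats any one streaming velocity up to the rms value, without a sky average. It omits scattering on electrons and neutral atoms.
- It covers X-ray heating up to roughly the fiducial efficiency. The X-ray background allows more.
- Accelerator searches now reach charges of this order [20], and we have not determined how much of Eq. (15) remains open.

The barrier in Step 2 was chosen so that it can be checked by hand. Other masses, sensitivities and values of $R$ can be tested by repeating Steps 3–6 with a different choice of $B$, $s_1$ and $s_2$.
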